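# Perpetual points of higher order locate hidden attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A perpetual point of order $k$ is a state where the $k$-th time derivative vanishes and the velocity does not. The usual perpetual points ($k=2$) often lead to hidden attractors, but they can fail. We prove that higher orders repair this failure for polynomial Liénard equations $\ddot z+f(z)\dot z+g(z)=0$ with $\deg g\le\deg f+1$. The basin of every stable limit cycle contains perpetual points for a set of orders with bounded gaps, unless the basin is bounded by two periodic orbits with exactly the same period as the cycle. No bounded order suffices. For three-dimensional Lur'e systems, including the cubic Chua circuit, the corresponding curves meet the basin of every nontrivial topologically mixing attractor. The mechanism is a competition between singularities of the solution in complex time.

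## 1. Introduction

A perpetual point (PP) of a flow is a state with zero acceleration and nonzero velocity. Prasad [2015] introduced these points and observed that they often lead to hidden attractors, whose basins avoid a neighborhood of every fixed point [Leonov & Kuznetsov, 2013]. He left two questions open. What connects PPs with hidden attractors? And what do the zeros of higher derivatives mean?

Later work gave more numerical evidence [Dudkowski *et al.*, 2015, 2016, 2017], but also examples in which PPs miss the attractor [Nazarimehr *et al.*, 2017]. Connecting curves [Gilmore *et al.*, 2010], and zeros of the third derivative together with associated surfaces [EPJP, 2023], have been proposed as further guides. We know of no theorem that places such points in the basins of the hidden oscillations of a general class of systems.

Here the two questions are answered together for Liénard systems, and in part for Lur'e systems. We say that a set of positive integers has *bounded gaps* if, for some $\ell$, it meets every block of $\ell$ consecutive positive integers.

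**Theorem 1.** *Let $\Gamma$ be a stable limit cycle of*
$$\ddot z+f(z)\dot z+g(z)=0,\qquad \deg f\ge1,\quad \deg g\le \deg f+1, \tag{1}$$
*where $f,g$ are real polynomials. At least one of the following holds.*

1. *The basin of $\Gamma$ contains PPs of order $k$ for a set of $k$ with bounded gaps.*
2. *The basin is an annulus bounded by two periodic orbits, both with the same period as $\Gamma$.*

No small parameter or hyperbolicity is assumed. The first alternative always holds if $\Gamma$ is an outermost or innermost cycle. This includes the standard hidden oscillation, in which a stable cycle surrounds an unstable cycle and a stable fixed point.

Our starting point is the shire theorem of Pólya [1922]: zeros of high derivatives of a meromorphic function accumulate where two nearest poles are equidistant. For extensions see [Prather & Shaw, 1982; Bøgvad *et al.*, 2025; Hägg & Shapiro, 2026]. Those results concern complex zeros of one function. We need *real multiple* zeros in a family of solutions, inside a prescribed basin.

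Section 2 analyzes the singularities. Section 3 shows where PPs of high order occur. Section 4 applies this to attractors in two and three dimensions, and Sec. 5 summarizes the results and their limits.

## 2. Perpetual points of higher order and singularity analysis

Consider $\dot X=F(X)$ in $\mathbb R^n$, with flow $\Phi_t$. Put $G_1=F$ and $G_{k+1}=DG_k\cdot F$. A *PP of order $k$* is a point where $G_k=0$ and $F\ne0$. Linear changes of coordinates preserve these points.

### 2.1. The systems

We treat Eq. (1), with $X=(z,\dot z)$, and the Lur'e systems
$$\dot X=AX+b\,\varphi(c^TX),\qquad n\ge2. \tag{2}$$
Here $\varphi$ is a real polynomial of degree at least two, $(A,b)$ is controllable, and $c^Tb\neq0$. We also assume that $\chi(s)=c^T\operatorname{adj}(sI-A)\,b$ has no nonzero root on the imaginary axis.

In controllable canonical form, the coordinates of (2) are $(z,\dot z,\dots,z^{(n-1)})$, and $c^TX=\chi(d/dt)z$. For both classes define
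$$D_k=\{X\in\mathbb R^n:\ F(X)\ne0,\ z^{(k)}=z^{(k+1)}=0\}.$$
For $n=2$ this is exactly the set of PPs of order $k$. For $n=3$ it is the set of nonstationary points where $G_k$ is a multiple of $b$.

Both classes can be written as
$$\dot x=p(x)+h\cdot y,\qquad \dot y=q(x)+My, \tag{3}$$
with scalar $x$. Here $p=ax^m+\cdots$ has degree $m\ge2$, $\deg q\le m-1$, and $M$ has no nonzero imaginary eigenvalue.

- For (1), take $x=z$ and $y=\dot z+\int_0^zf-\beta z$. The real constant $\beta$ is chosen to cancel the term $x^m$ in $\dot y$.
- For (2), take $x=c^TX$ and $y=(z,\dots,z^{(n-2)})$. The eigenvalues of $M$ are then the roots of $\chi$.

We write $\nu=1/(m-1)$. The letter $C$ denotes a positive constant that may change from line to line.

### 2.2. Singularities in complex time

For $X\in\mathbb C^n$, let $R(X)\in(0,\infty]$ be the radius of convergence of $t\mapsto\Phi_tX$. It is lower semicontinuous, by continuous dependence on initial data. At fixed points it is infinite.

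Smith [1953] described the singularities of (1) for $\deg g<\deg f$; see also [Filipuk & Halburd, 2009]. We need a larger class and uniformity in the initial data, so we give a direct analysis. Put $\zeta=-\nu x^{1-m}/a$.

**Lemma 1.** *There is $K>1$ with the following property. If $|x_0|^m>K(1+|y_0|)$, there is $\tau$, holomorphic in $(x_0,y_0)$, with $|\tau+\zeta_0|\le|\zeta_0|/10$, such that the solution continues to the sector*
$$0<|t-\tau|<2|\zeta_0|,\qquad |\arg((t-\tau)/\zeta_0)|<3\pi/2 .$$
*There, for a suitable branch and locally uniformly in the initial data,*
$$x=\Big(\frac{\nu}{a(\tau-t)}\Big)^{\nu}+O(1),\qquad y=O\big(1+\big|\log|t-\tau|\big|\big).$$

*Proof.* From (3), $\dot\zeta=1+O(|x|^{-1}+|y||x|^{-m})$ for $|x|\ge1$. Choose $K_0>1$ so that $|\dot\zeta-1|\le1/2$ when $|x|^m>K_0(1+|y|)$. In this region use $\lambda=\log(\zeta/\zeta_0)$ as the independent variable. Then
$$x=x_0e^{-\nu\lambda},\qquad |dy/d\lambda|\le C(1+|\zeta||y|).$$

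Let $\lambda$ range over the half-strip $\operatorname{Re}\lambda<1$, $|\operatorname{Im}\lambda|<2\pi$. On the segment from $0$ to $\lambda$ we have $\int|\zeta||d\lambda|\le C$. Gronwall's inequality gives $1+|y|\le C(1+|y_0|)(1+|\lambda|)$. Since $m\nu=1+\nu$,
$$(1+|y|)|x|^{-m}\le CK^{-1}e^{\nu\operatorname{Re}\lambda}.$$
For large $K$ the solution therefore stays in the region and exists on the whole half-strip.

It follows that $dt/d\zeta=1+O(K^{-1/m}|\zeta/\zeta_0|^\nu)$. Hence $t$ has a limit $\tau$ as $\operatorname{Re}\lambda\to-\infty$. The limit is holomorphic in the initial data, and
$$t-\tau=\zeta\,\big(1+O(K^{-1/m}|\zeta/\zeta_0|^\nu)\big).$$
Thus $\log((t-\tau)/\zeta_0)=\lambda+O(K^{-1/m})$. For large $K$, Rouché's theorem inverts this relation on the stated sector, and the estimates follow. ∎

Put $\Lambda=(1+|y|)^{1-1/m}$. At every point of $\mathbb C^n$,
$$|x|^{m-1}\le C\Lambda+C/R,\qquad |\dot y|\le C(1+|y|)+C/R, \tag{4}$$
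$$1/R\le C(|x|^{m-1}+\Lambda). \tag{5}$$
The first inequality is immediate if $|x|^m\le K(1+|y|)$. Otherwise it follows from $R\le2|\zeta|$. The second follows from the first and (3). For (5), apply Cauchy's existence theorem on the polydisc with radii $d$ for $x$ and $d^m$ for $y$, where $d=\max(|x|,(1+|y|)^{1/m})$. On this polydisc the field is $O(d^m)$.

**Lemma 2.** *An entire solution that is bounded on the real axis is constant.*

*Proof.* By (4), $y$ and $x$ have exponential type. Let $\sigma$ be the type of $x$. By the Paley–Wiener–Schwartz theorem, an entire function bounded on $\mathbb R$ has type at most $\sigma$ exactly when its Fourier transform is supported in $[-\sigma,\sigma]$.

The function $q(x)$ has type at most $(m-1)\sigma$. So does $y$, because $(i\omega-M)\hat y=\widehat{q(x)}$ and $i\omega-M$ is invertible for real $\omega\ne0$. But (4) gives $|x|^m\le C(1+|y|)$, so $m\sigma\le(m-1)\sigma$. Hence $\sigma=0$. Both transforms are supported at $0$, so $x$ and $y$ are bounded polynomials. ∎

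### 2.3. High derivatives

**Lemma 3.** *Let $R(X_0)<\infty$. The solution through $X_0$ has finitely many singularities on its circle of convergence. On a small complex neighborhood of $X_0$ the following hold.*

(a) *These singularities extend to distinct holomorphic functions $\tau_j(X)$. We have $R=\min_j|\tau_j|$, and $\tau_j(\Phi_tX)=\tau_j(X)-t$ for small $t$.*

(b) *There are constants $c_k>0$ and nonvanishing holomorphic functions $\xi_j$ such that, uniformly in $X$ and in bounded $u\in\mathbb C$,*
$$z^{(k)}(\Phi_{u/k}X)=c_k\Big[\sum_j\xi_j(X)\,\tau_j(X)^{-k}e^{u/\tau_j(X)}+o\big(R(X)^{-k}\big)\Big]. \tag{6}$$

(c) *There is $C_0$ such that, for large $k$, the function $t\mapsto z^{(k)}(\Phi_tX)$ has at most $C_0$ zeros in $|t|\le1/k$.*

*Proof.* Put $R_0=R(X_0)$. In the disc of convergence, $R(\Phi_tX_0)\ge R_0-|t|$. Hence (4) and Gronwall's inequality give $y=O(1+|\log(R_0-|t|)|)$.

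Let $\tau_*$ be a singular point on the circle. Along the radius to $\tau_*$ we have $R(\Phi_tX_0)=|\tau_*-t|$. By (5), $|x|^{m-1}\ge 1/(C|\tau_*-t|)$ near $\tau_*$. Therefore $(1+|y|)|x|^{-m}\to0$, $\dot\zeta\to1$, and $\zeta=(t-\tau_*)(1+o(1))$.

Apply Lemma 1 at a point of this radius close to $\tau_*$. The rest of the radius corresponds to a path in the half-strip, so the singularity found there is $\tau_*$. The sector covers a neighborhood of $\tau_*$ cut along the outward ray. Thus the singular points are isolated on the circle, and they move holomorphically with $X$. Elsewhere on the closed disc, ordinary dependence on initial data applies.

Consequently there is $R_1>R_0$ such that the solutions near $X_0$ are holomorphic in $|t|\le R_1$ cut along the rays $\tau_j(X)[1,\infty)$. They are uniformly bounded away from the points $\tau_j$. This proves (a).

For (b) we use the standard contour argument of singularity analysis [Flajolet & Odlyzko, 1990]. Let $w=z$ for (1) and $w=z^{(n-1)}$ for (2). Then $w$ is a nonzero multiple of $x$ plus $O(|y|)$. By Lemma 1, on the cut disc,
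$$w(t)=\sum_j\eta_j(X)(1-t/\tau_j)^{-\nu}+O\Big(\sum_j|t-\tau_j|^{-\nu/2}\Big),$$
where the $\eta_j$ are holomorphic and nonzero.

Integrate the remainder along $|t|=R_1$ and both sides of the cuts. Its $k$-th Taylor coefficient is $O(k^{\nu/2-1}R^{-k})$. The $k$-th derivative of $(1-t/\tau)^{-\nu}$ at $0$ is $\nu(\nu+1)\cdots(\nu+k-1)\tau^{-k}$, so its Taylor coefficient has size $k^{\nu-1}|\tau|^{-k}$. This gives (6) for $u=0$, after a shift of index in case (2). Replacing $X$ by $\Phi_{u/k}X$ and using (a) gives the general case.

Finally, multiply (6) by $R(X)^k/c_k$. As $k\to\infty$, every sequence of the resulting functions of $u$ has a locally uniformly convergent subsequence. The limit is an exponential sum with distinct exponents and at least one nonzero coefficient, so it is not identically zero. Hurwitz's theorem gives (c). ∎

By (a) and lower semicontinuity, $R$ is continuous with values in $(0,\infty]$.

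## 3. Walls vs. cells

From now on initial data are real. The $\tau_j$ and $\xi_j$ then occur in conjugate pairs, and a real $\tau_j$ stays real near $X_0$. We index only the singularities in the closed upper half-plane and write $\theta_j=\arg\tau_j\in[0,\pi]$.

Call $\tau_j$ *dominant* if $|\tau_j|=R$. The *wall set* $W$ consists of the points with $R<\infty$ and at least two dominant singularities. It is closed in $\{R<\infty\}$, and the rest of that set forms the *cells*. Since
$$|\tau_j-t|^2=t^2-2t\operatorname{Re}\tau_j+|\tau_j|^2, \tag{7}$$
$W$ lies locally in finitely many hypersurfaces transverse to the flow. Just before an orbit crosses $W$, the dominant singularity with the largest angle is the nearest one. Just after, it is the one with the smallest angle. The crossings are exactly the corners of $t\mapsto R(\Phi_tX)$.

**Proposition 1.** *Every point of a cell has a neighborhood that misses $D_k$ for all large $k$.*

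*Proof.* Near such a point (6) reads, up to a positive factor,
$$z^{(k)}\propto\cos\psi_k+o(1),\qquad \psi_k=k\theta-\arg\xi. \tag{8}$$
If $\tau$ is real, then $\cos\psi_k=\pm1$. Otherwise $0<\theta<\pi$, and $\cos\psi_k$ and $\cos(\psi_k+\theta)$ cannot both be small. ∎

So in $\{R<\infty\}$ the PPs of high order can accumulate only on a set of measure zero. Their success in Theorem 1 is not due to their being dense. The next lemma is the main step in the opposite direction. Let $V$ be a real open set on which Lemma 3 holds.

**Lemma 4.** *Let $X(\sigma)$, $0\le\sigma\le1$, be a smooth path in $V\cap W$. Suppose that, for some $\varepsilon_0>0$ and all $\sigma$, the only dominant singularity of $\Phi_tX(\sigma)$ is $\tau_i$ for $-\varepsilon_0\le t<0$ and $\tau_j$ for $0<t\le\varepsilon_0$. If $\theta_i$ or $\theta_j$ has different values at the two ends of the path, then $V$ meets $D_k$ for a set of $k$ with bounded gaps.*

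*Proof.* On the path, $\theta_i>\theta_j$. Suppose $\theta_j$ has different end values; the other case is symmetric. Then $\tau_j$ is not real. Put
$$\Delta(\varepsilon)=\theta_j(\Phi_\varepsilon X(1))-\theta_j(\Phi_\varepsilon X(0)).$$
Fix $\varepsilon\in(0,\varepsilon_0)$ so small that
$$|\Delta(\varepsilon)|>2\pi C_0\varepsilon \tag{9}$$
and that $\Phi_tX(\sigma)\in V$ on the rectangle $Q=[0,1]\times[-\varepsilon,\varepsilon]$. Write $Z_l(\sigma,t)=z^{(l)}(\Phi_tX(\sigma))$, so that $\partial_tZ_l=Z_{l+1}$.

We will choose $\ell$ so that, for all large $k$, the following assumption is impossible:
$$Z_l\text{ and }Z_{l+1}\text{ have no common zero in }Q\text{ for }k\le l\le k+\ell. \tag{10}$$
Following Fourier (see [Farmer, 2020]), call a zero of $Z_{l+1}$ *critical* if $Z_lZ_{l+2}>0$ there.

*Step 1: there is a critical zero.* We work on $\sigma=0$. A dominant term of (6), for order $l$, has modulus $|\xi|R^{-l}e^{u\cos\theta/R}$ when $u$ is real. Given $\eta>0$, we can therefore choose $L$ so that $\tau_j$ and its conjugate prevail for $u\in[L,L+1]$, with relative error less than $\eta/2$. We also require that $\tau_i$ and its conjugate prevail in the same way for $-u\in[L,L+1]$.

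Choose $t_\pm$ with $\pm kt_\pm\in[L,L+1]$, at which none of $Z_k,\dots,Z_{k+\ell}$ vanishes. For fixed $\ell$ and large $k$, the number $Z_l(t_+)$ has the sign of $\cos(l\theta_j+\psi)+e_l$. Here $|e_l|<\eta$, and $\psi$ does not depend on $l$.

Let $S(t)$ be the number of sign changes in $Z_k(t),\dots,Z_{k+\ell}(t)$. If $\eta$ is small in terms of $\theta_i$ and $\theta_j$, then
$$|S(t_+)-\ell\theta_j/\pi|\le2,\qquad |S(t_-)-\ell\theta_i/\pi|\le2. \tag{11}$$
Indeed, for an angle in $(0,\pi)$ the errors can be replaced by small changes of phase that keep all signs and keep each phase increment in $(0,\pi)$. The sign changes then count the zeros of the cosine that are passed. For the angles $0$ and $\pi$, the signs are constant or alternating.

Let $N_l$ be the number of zeros of $Z_l$ in $[t_-,t_+]$. By (10) they are simple. Suppose that no $Z_{l+1}$ with $k\le l<k+\ell$ has a critical zero there. Then $Z_lZ_{l+1}$ changes from negative to positive at each zero of $Z_l$, and from positive to negative at each zero of $Z_{l+1}$. Summing over $l$ gives the Budan–Fourier identity
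$$S(t_-)-S(t_+)=N_k-N_{k+\ell}.$$
By (11) and Lemma 3(c),
$$\ell(\theta_i-\theta_j)/\pi-4\le N_k\le C_0(L+2).$$
Fix $\ell$ so large that this fails. Then some $Z_{l+1}$ with $k\le l<k+\ell$ has a critical zero on $\sigma=0$.

*Step 2: the critical zero crosses $Q$.* By (10) and the implicit function theorem, this zero continues as a graph $t=\beta(\sigma)$. It remains critical, since neither $Z_l$ nor $Z_{l+2}$ can vanish on it.

On the sides $t=\pm\varepsilon$, formula (8) holds uniformly. If the singularity there is real, $Z_{l+1}$ has no zero on that side. Otherwise
$$\cos\psi_l\cos\psi_{l+2}=\cos^2\psi_{l+1}-\sin^2\theta$$
shows that no zero on that side is critical when $k$ is large. Hence the graph never reaches these sides, and it extends over all of $[0,1]$.

*Step 3: comparison of arguments.* Let $\omega$ be a continuous argument of the nonzero vector $(Z_{l+1},Z_l)$ on $Q$. It is constant on the graph of $\beta$.

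At a zero of $Z_l$ we have $\partial_t\omega=1$. So for fixed $\sigma$, the function $\omega$ crosses multiples of $\pi$ only upward, once at each such zero. By Lemma 3(c), it changes by at most $\pi C_0(\varepsilon l+1)+\pi$ between $t=\beta(\sigma)$ and $t=\varepsilon$. Using this at $\sigma=0$ and $\sigma=1$ gives
$$|\omega(1,\varepsilon)-\omega(0,\varepsilon)|\le2\pi C_0\varepsilon l+O(1).$$

On $t=\varepsilon$, the vector $(Z_{l+1},Z_l)$ equals $(\cos(\psi_l+\theta_j),\cos\psi_l)+o(1)$, up to a positive factor in each component. These factors change its argument by less than $\pi/2$. The main term is the image of $(\cos\psi_l,\sin\psi_l)$ under a matrix of determinant $\sin\theta_j>0$, which is continuous in $\sigma$ and independent of $l$. Therefore
$$\omega(1,\varepsilon)-\omega(0,\varepsilon)=l\Delta(\varepsilon)+O(1).$$
For large $k$ the two estimates contradict (9). Since $F\neq0$ on $V$, the resulting common zeros lie in the sets $D_l$. ∎

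Call $X_0\in W$ *rigid* if, near $X_0$, the set $W$ is an analytic hypersurface transverse to the flow, on which the largest and the smallest dominant angles are constant.

**Proposition 2.** *If $X_0\in W$ is not rigid, every neighborhood of $X_0$ meets $D_k$ for a set of $k$ with bounded gaps.*

*Proof.* Suppose some neighborhood does not. Inside it take a small flow box over a transverse ball $\Sigma$ through $X_0$. Order the angles as $\theta_1<\dots<\theta_N$. By (7), for $s\in\Sigma$ and $i\ne j$ there is a unique time $t_{ij}(s)$ at which $\tau_i(s)$ and $\tau_j(s)$ are equidistant. It is analytic in $s$ and vanishes at $X_0$.

As $t$ increases through the box, the dominant index runs through a list $N=j_0>j_1>\dots>j_d=1$. The ordering of the finitely many analytic functions $t_{ij}$ is locally constant on a dense open subset of $\Sigma$, and so is the list.

Take a ball on which the list is constant, and consecutive indices $i,j$ in it. By Lemma 4, the angles $\arg(\tau_i-t_{ij})$ and $\arg(\tau_j-t_{ij})$ are constant on that ball. By analyticity they are constant on $\Sigma$, with values $\theta_i(X_0)$ and $\theta_j(X_0)$.

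If $d\ge2$, then $\tau_{j_1}$ is not real and is seen at the same angle from both ends of the interval on which it dominates. This is impossible, since $\arg(\tau_{j_1}-t)$ is strictly increasing. So $d=1$ on a dense set, and $R=\min(|\tau_1|,|\tau_N|)$ throughout the box. By (7), another index can tie with these only at $t=t_{N1}(s)$. Thus $W$ is the graph of $t_{N1}$, and $X_0$ is rigid. ∎

## 4. Applications

### 4.1. Locating hidden and coexisting attractors

By an *attractor* we mean a compact invariant set $\mathcal A$ that attracts a neighborhood and is the $\omega$-limit set of one of its points. Its basin $\mathcal B$ is open.

**Theorem 2.** *Let $\mathcal A$ be an attractor of (1) or (2), other than a fixed point. At least one of the following holds.*

1. *There is a point of $\mathcal B$ each of whose neighborhoods meets $D_k$ for a set of $k$ with bounded gaps.*
2. *There is a positive, finite, nonconstant periodic function $r$ such that every solution in $\overline{\mathcal B}$ exists for all real $t$, and $R(\Phi_tX)$ is a translate of $r(t)$.*

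*Proof.* Suppose the first alternative fails. By Proposition 2, every point of $W\cap\mathcal B$ is rigid.

Take $X_*\in\mathcal A$ with $\omega$-limit set $\mathcal A$, and put $r(t)=R(\Phi_tX_*)$. By Lemma 2, $r$ is finite. If the forward orbit avoided $W$, then $r(t)=|\tau-t|\to\infty$ for a fixed $\tau$, which contradicts recurrence. So we may take $X_*\in W$. Let $W_0$ be its component in the hypersurface $W\cap\mathcal B$.

*Step 1: all orbits through $W_0$ have the same profile.* Define
$$P_X(t)=R(\Phi_{R(X)t}X)/R(X).$$
On any compact interval where it is defined, $P_X$ is locally independent of $X\in W_0$. To see this, note that the orbit crosses $W$ finitely many times in a slightly larger interval. Nearby orbits cross only at nearby times, and by rigidity they do so with the same angles.

Between two successive crossings a single $\tau$ dominates. It is not real, because its angle is less than $\pi$ at the first crossing and greater than $0$ at the second. These two angles determine, up to scale, the triangle formed by $\tau$ and the two crossing times. Successive triangles have a side of equal length, namely the value of $R$ at their common crossing. Hence the angles determine the whole profile, including the two end pieces.

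Fix $L>0$. Consider the set of $X\in W_0$ for which $P_X$ is defined on $[-L,L]$ and equals $P_{X_*}$ there. We have shown that it is open. It is also closed, because $R$ is continuous and a solution cannot cease to exist while $R$ is bounded below. So it is all of $W_0$. Thus $P_X=P_{X_*}$ on $\mathbb R$ for all $X\in W_0$.

*Step 2: the profile is periodic.* By recurrence and transversality, $\Phi_{t_1}X_*\in W_0$ for some $t_1>0$. With $\rho=r(t_1)/r(0)$, Step 1 gives
$$r(t_1+\rho t)=\rho\,r(t)\qquad(t\in\mathbb R).$$
If $\rho\ne1$, then $r$ vanishes at the fixed point of $t\mapsto t_1+\rho t$, which is impossible. Hence $r$ has period $t_1$. It has a corner, so it is not constant.

*Step 3: the profile is the same throughout the basin.* The continuous map $X\mapsto\Phi_{t_1R(X)/r(0)}X$ sends $W_0$ into $W\cap\mathcal B$, by Step 1. It sends $X_*$ into $W_0$, so it preserves $W_0$. Hence the closure $\mathcal A_0$ of $\{\Phi_{jt_1}X_*:j\ge0\}$ lies in $W_0$, and $R=r(0)$ on it. Every orbit in $\mathcal A$ meets $\mathcal A_0$.

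An orbit in $\mathcal B$ therefore accumulates at a point of $\mathcal A_0$. It crosses $W_0$ at points $Y_l$ with $R(Y_l)\to r(0)$. By Step 1, the maximum of $R$ on this orbit is $(R(Y_l)/r(0))\max r$ for every $l$. Hence $R(Y_l)=r(0)$, and $R$ along the orbit is a translate of $r$. This passes to $\overline{\mathcal B}$ by continuity. ∎

In the second alternative, let $T$ be the least period of $r$. The relation $R(\Phi_tX)=r(t+\Theta(X))$ defines a continuous phase
$$\Theta:\overline{\mathcal B}\to\mathbb R/T\mathbb Z,\qquad \Theta(\Phi_tX)=\Theta(X)+t. \tag{12}$$

**Corollary.** *The first alternative of Theorem 2 holds in each of these cases:*

- *the flow on $\mathcal A$ is topologically mixing;*
- *$\overline{\mathcal B}$ contains two periodic orbits with incommensurate periods;*
- *$\overline{\mathcal B}$ contains a fixed point;*
- *some orbit in $\mathcal B$ escapes to infinity in finite backward time.*

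*Proof.* Each of the first three conditions contradicts (12). The last contradicts existence for all real times. ∎

### 4.2. Two-dimensional systems

We now prove Theorem 1. The proof also covers (2) with $n=2$, for example the FitzHugh–Nagumo system.

*Proof of Theorem 1.* Assume the second alternative of Theorem 2 for $\mathcal A=\Gamma$. In (3) we have $h\ne0$, since otherwise there is no periodic orbit.

*Step 1: the basin is bounded.* All solutions with initial phase zero are holomorphic in the union $U$ of the discs $|t-t_0|<r(t_0)$, $t_0\in\mathbb R$. On some interval, $r(t_0)=|\tau-t_0|$ for a nonreal $\tau$, which is singular for all these solutions. The corresponding circles have different tangents at $\tau$. So near $\tau$, the set $U$ contains a sector $\tau+\mathcal S$ of opening greater than $\pi$. We choose it to contain the end of the radius of one of these discs.

Suppose $\mathcal B$ is unbounded. Then there are such solutions $(x_l,y_l)$ and times $t_l\in[0,T]$ at which their values tend to infinity. By (4), $Y_l=|y_l(t_l)|\to\infty$. Rescale by
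$$t=\tau+Y_l^{1/m-1}v,\qquad w_l(v)=Y_l^{-1/m}x_l(t),\qquad v\in\mathcal S.$$

For $v$ in a compact subset of $\mathcal S$, the point $t$ is reached from $t_l$ by a path in $U$ of bounded length on which $\int|dt|/R=O(\log Y_l)$. Apply Gronwall's inequality to (4) in both directions. For large $l$ it gives $Y_l/C\le|y_l|\le CY_l$, with $C$ independent of the compact set. From (4) we also get $d(y_l/Y_l)/dv\to0$ and
$$|w_l|^{m-1}\le C+C/\operatorname{dist}(v,\partial\mathcal S).$$
A subsequence therefore converges on $\mathcal S$ to a solution of
$$w'=aw^m+c_*,\qquad c_*\ne0,$$
with the same bound. Along the chosen radius, (5) gives $1/|v|\le C(|w|^{m-1}+1)$. Hence $w$ is not constant.

Take a slightly narrower sector, still of opening greater than $\pi$. Any limit of translates of $w$ toward infinity in this sector is a bounded entire solution, and hence a root of $aw^m+c_*$. By connectedness, $w$ tends to a single root. This root is simple, so in a linearizing coordinate the solution is $\kappa e^{\mu v}$ with $\mu\ne0$. Such a function tends to zero in a sector of opening greater than $\pi$ only if $\kappa=0$. Then $w$ is constant, a contradiction.

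*Step 2: the boundary.* On either side of $\Gamma$, take a closed transversal near $\Gamma$. Its backward orbits are bounded, and by (12) they accumulate at no fixed point. By the Poincaré–Bendixson theorem, each spirals onto a periodic orbit, which is then repelling on that side.

The set of points of the transversal leading to a given periodic orbit is open. By connectedness, all of them lead to the same orbit $\Gamma'$, and by compactness they do so uniformly. This side of the basin is therefore the annulus between $\Gamma$ and $\Gamma'$.

The phase $\Theta$ is continuous on the closed annulus, so its degrees on $\Gamma$ and $\Gamma'$ agree up to sign. By (12), the period of each orbit is $T$ times the absolute value of that degree. The periods are equal. ∎

The use of arbitrarily high orders cannot be avoided, even for fixed degrees.

**Proposition 3.** *For every $k_0$ there is an equation (1), with $\deg f=6$ and $\deg g=3$, having a hidden stable limit cycle whose basin contains no PP of order at most $k_0$, but contains PPs for a set of orders with bounded gaps.*

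*Proof.* Consider $\ddot z+\varepsilon f_0(z)\dot z+z+\delta z^3=0$ with $\varepsilon,\delta>0$. Choose the even sextic $f_0$ for which
$$\frac1\pi\int_0^{2\pi}f_0(s\cos t)\sin^2t\,dt=(1-s^2)(1-s^2/4)(1-s^2/9).$$
The origin is the only fixed point, and it is stable. At $\varepsilon=\delta=0$ we have $|G_k(X)|=|X|$. So for small $\varepsilon$ and $\delta$, no PP of order at most $k_0$ lies in $1/2\le|X|\le4$.

Fix a small $\delta$, and then take $\varepsilon$ much smaller. By first-order averaging, this region contains exactly three limit cycles. They are close to three different orbits of $\ddot z+z+\delta z^3=0$, with amplitudes near $1$, $2$ and $3$. The middle cycle is stable, and its basin is the annulus between the other two. The period of this conservative oscillator decreases strictly with amplitude, so the three periods differ. Theorem 1 now gives its first alternative. ∎

### 4.3. Three-dimensional systems

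The class (2) contains the Chua circuit
$$\dot x_1=\alpha(x_2-\varphi(x_1)),\qquad \dot x_2=x_1-x_2+x_3,\qquad \dot x_3=-\beta x_2-\gamma x_3,$$
with any polynomial $\varphi$ of degree at least two, $\alpha\beta\ne0$ and $\gamma\ne-1$. Here $\chi$ is a multiple of $s^2+(1+\gamma)s+\beta+\gamma$. The set $D_k$ is given by the two polynomial equations $x_2^{(k)}=x_3^{(k)}=0$, which in general define a curve. By the Corollary, these sets meet the basin of every nontrivial topologically mixing attractor, hidden or not.

A PP requires one more equation. We obtain it under a nondegeneracy condition.

**Proposition 4.** *Let $n=3$. Suppose $X_0\in W$ has exactly two dominant singularities $\tau_1,\tau_2$, both nonreal, and that $H=(\log|\tau_2/\tau_1|,\theta_1,\theta_2)$ has nonzero Jacobian at $X_0$. Then, for every large $k$, there is a PP of order $k$ within distance $O(1/k)$ of $X_0$.*

*Proof.* Consider the real-linear map
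$$\mathcal L(A_1,A_2)=\big(\operatorname{Re}(A_1\tau_1^{-l}+A_2\tau_2^{-l})\big)_{l=0,1,2}$$
from $\mathbb C^2$ to $\mathbb R^3$, with $\tau_j$ evaluated at $X_0$. It is onto, because a nonzero real polynomial of degree at most two cannot have four roots. Its kernel is thus a line. Both coordinates of a nonzero kernel vector are nonzero, since $\operatorname{Re}A=\operatorname{Re}(A/\tau_j)=0$ forces $A=0$.

Use the local coordinates $v=k(H(X)-H(X_0))+(0,\phi_1,\phi_2)$, where $\phi_j\in[0,2\pi)$ equals $k\theta_j(X_0)$ modulo $2\pi$. By (6), the vector with components $|\tau_1(X)|^kz^{(k+l)}/(2c_{k+l})$, $l=0,1,2$, converges locally uniformly in $v$ to
$$E(v)=\mathcal L\big(\xi_1(X_0)e^{-iv_2},\ \xi_2(X_0)e^{-v_1-iv_3}\big).$$
The argument of $\mathcal L$ parametrizes the hypersurface $|A_1|=|\xi_1(X_0)|$, $A_2\ne0$, and the kernel crosses this hypersurface transversally. So $E$ has a nondegenerate zero. By Brouwer degree it persists for large $k$. Bounded $v$ corresponds to $|X-X_0|=O(1/k)$. ∎

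One such point in a basin thus gives PPs of every large order in that basin.

## 5. Summary

For the systems (1) and (2), the link between PPs and oscillating attractors comes from complex time. A recurrent orbit must repeatedly change its nearest singularity, so it crosses the wall set. PPs of high order cannot accumulate in the cells. In the plane they do accumulate at every wall point that is not rigid. If all walls in the basin of a limit cycle are rigid, the basin is an annulus between two cycles of the same period. Every other stable limit cycle is located by PPs, although no bound on the order works for all equations of given degrees.

Three limits of these results should be noted. We do not know whether the second alternative of Theorem 2 ever occurs. In three dimensions, Theorem 2 concerns the sets $D_k$, and we have not verified the additional condition of Proposition 4 for a specific circuit. Finally, the quadratic Wang–Chen and Nosé–Hoover examples of [Prasad, 2015] lie outside the class (2), and would need their own singularity analysis.
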